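\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Short-wave instability of steady and unsteady solutions of the hyperbolic cubic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When its dispersion coefficients have opposite signs, the two-dimensional cubic nonlinear Schr\"odinger equation (NLS) models waves on deep water. Carter and Segur found asymptotically that its one-dimensional periodic traveling waves with trivial phase are unstable to arbitrarily short waves. We prove that this instability requires neither trivial phase, nor steadiness, nor one-dimensionality. Every nonzero solution with an absolutely convergent spatial Fourier series, periodic or not, amplifies arbitrarily short waves exponentially for as long as a fixed finite set of modes carries most of the solution. No nonzero smooth global doubly periodic solution is linearly stable. We give an exact formula for the short-wave amplification of any solution in this class, and we obtain the limiting growth rate of periodic traveling waves with arbitrary phase. The full linear amplification is also realized, in the maximum norm, by solutions of the nonlinear equation.
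\end{abstract}

\maketitle

\section{Introduction}

We study the cubic nonlinear Schr\"odinger equation (NLS) in the plane,
\begin{equation}
i\psi_t+\alpha\psi_{xx}+\beta\psi_{yy}+\gamma|\psi|^2\psi=0,
\label{nls}
\end{equation}
with nonzero real coefficients $\alpha$, $\beta$ and $\gamma$. It is called elliptic if $\alpha\beta>0$ and hyperbolic if $\alpha\beta<0$. The hyperbolic equation governs the envelopes of gravity waves on deep water and of optical pulses in planar waveguides with normal dispersion~\cite{DS,SS}. We write $\rr=(x,y)$, and $Q(k)=\alpha k_x^2+\beta k_y^2$ for a wave vector $k$.

The solutions considered here have the form
\begin{equation}
\psi(\rr,t)=\sum_j\psi_j(t)\e^{ij\cdot\rr},\qquad \|\psi\|_\A=\sum_j|\psi_j|<\infty,
\label{class}
\end{equation}
where $j$ runs over any countable subset of $\R^2$. Such series form a Banach algebra $\A$, on which the linear part of (\ref{nls}) acts by isometries. NLS is therefore locally well posed in $\A$. By a solution we mean a continuous curve in $\A$ that satisfies the Duhamel form of (\ref{nls}). We denote the spatial mean by $\mean{\cdot}$ and set $\|f\|_r=\mean{|f|^r}^{1/r}$. The mean intensity $M=\mean{|\psi|^2}$ is conserved.

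For a finite set $F$ of wave vectors, let $\psi_F$ be the part of (\ref{class}) with $j\in F$. We say that $F$ \emph{carries} $\psi$ on a time interval if, throughout that interval,
\begin{equation}
\|\psi-\psi_F\|_4\le\tfrac14\|\psi\|_4 .
\label{carry}
\end{equation}
This holds, for instance, if $\sum_{j\notin F}|\psi_j|\le\sqrt M/4$. Each solution in the following list is carried for all time by some $F$:
\begin{itemize}
\item[(a)] steady waves $\e^{i\lambda t}\phi(\rr-\mathbf{c}t)$ with $\phi\in\A$, including all periodic traveling waves with trivial or nontrivial phase;
\item[(b)] solutions that are quasi-periodic in space and time and smooth in their phases, such as the regular finite-gap solutions;
\item[(c)] \emph{all} $y$-independent periodic solutions with $H^1$ data, since conservation of mass and energy bounds their $H^1$ norm;
\item[(d)] doubly periodic solutions that remain bounded in $H^s$ for some $s>1/2$, since $H^{1/2}\subset L^4$.
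\end{itemize}

Zakharov and Rubenchik~\cite{ZR} find the long-wave transverse instability of solitary waves. Carter and Segur~\cite{CS} extend it to the periodic waves with trivial phase. For $\alpha\beta<0$ they also find, by formal asymptotics and numerics, unstable modes of arbitrarily large transverse wavenumber, with a maximum growth rate that tends to $|\gamma|M$. Carter and Deconinck~\cite{CD} compute the spectra of these waves, and Thelwell, Carter and Deconinck~\cite{TCD} give numerical evidence that the waves with nontrivial phase are unstable too. For the hyperbolic line soliton, a short-wave instability is computed in~\cite{DPC} and proved in~\cite{PRKD}. For the elliptic equation, proofs of transverse instability are given in~\cite{RT} for the soliton and in~\cite{HSS,NM} for families of periodic standing waves. Audiard and Rodrigues~\cite{AR} prove the instability of nondegenerate periodic plane waves of general Schr\"odinger equations when the amplitude is small or the period is large. All of this work concerns steady one-dimensional waves. Ablowitz and Cole~\cite{AC} observe short-wave instabilities numerically for two unsteady solutions, the Kuznetsov--Ma and Peregrine breathers. We know of no earlier result for general unsteady periodic solutions.

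Infinitesimal perturbations $w$ of $\psi$ satisfy
\begin{equation}
iw_t+\alpha w_{xx}+\beta w_{yy}+Vw+W\bar w=0,\qquad V=2\gamma|\psi|^2,\quad W=\gamma\psi^2 .
\label{lin}
\end{equation}
Let $S(t)$ be the map $w(0)\mapsto w(t)$ on $L^2(\R^2)$, and let $P_R$ be the projection onto wave vectors with $|k|>R$. The \emph{short-wave amplification} of $\psi$ is
\begin{equation}
G(t)=\lim_{R\to\infty}\|S(t)P_R\| .
\end{equation}

We prove four results. First, let $\alpha\beta<0$, and let $\psi\ne0$ be carried on $[0,T]$ by a set $F$ of $n$ wave vectors. Put $I=|\gamma|M$ and $\omega=\max_{j,j'\in F}|Q(j+j')|$. Then
\begin{equation}
G(T)\ge\e^{\sigma T}\quad\text{if}\quad T\ge\frac{30n^2}{I},\qquad\text{where}\quad
\sigma=\frac{I^2}{3600\,n^4(\omega+14\sqrt n\,I)} .
\label{first}
\end{equation}
Thus \emph{every} nonzero solution in (a)--(d) is exponentially unstable to arbitrarily short waves. Indeed, by the uniform boundedness principle, for any $R$ and any $\sigma'<\sigma$ the function $\e^{-\sigma't}\|S(t)w\|$ is unbounded for a dense $G_\delta$ set of $w\in P_RL^2$. Without assuming (\ref{carry}), every nonzero smooth global doubly periodic solution satisfies
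\begin{equation}
\sup_{t\le T}\|S(t)\|\ge c\,T^{1/21}
\label{uncond}
\end{equation}
for some $c>0$ and all $T$, so none of them is linearly stable.

Second, $G(t)$ can be found exactly for every solution. If $\alpha\beta>0$, then $G(t)=1$. If $\alpha\beta<0$, then $G(t)$ is the supremum of the norms of the fundamental matrices of an explicit family of $2\times2$ ordinary differential equations, given in (\ref{ray}) below.

Third, let $\alpha\beta<0$ and $\psi=\e^{i\lambda t+i\kappa x}\phi(x-ct)$, where $\phi\ne0$ is complex valued and has period $L$. The supremum of the growth rates of the normal modes with transverse wavenumber $\rho$ converges, as $\rho\to\infty$, to
\begin{equation}
\sigma_\infty=|\gamma|\max_{m\in\Z}\Big|\frac1L\int_0^L\phi(x)^2\e^{-2\pi imx/L}\,dx\Big|>0 .
\label{third}
\end{equation}
In particular, the wave is unstable at every large $\rho$. If the Floquet exponent in $x$ is fixed, then $\sigma_\infty$ is the upper limit of the growth rates. For real $\phi$, (\ref{third}) equals $|\gamma|M$, which proves the formula of~\cite{CS}.

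Fourth, let $\alpha\beta<0$ and let $\psi$ be any solution on $[0,T]$. For all $\delta,\eta>0$ there is a solution $\tilde\psi$ of (\ref{nls}) on $[0,T]$ such that $\tilde\psi(0)-\psi(0)$ is a trigonometric polynomial and
\begin{equation}
\|\tilde\psi(0)-\psi(0)\|_\A\le\delta,\qquad
\sup_{\rr}|\tilde\psi(\rr,T)-\psi(\rr,T)|\ge\delta\,G(T)-\eta .
\label{fourth}
\end{equation}
There is no restriction on the size of $\delta G(T)$. Every nonzero solution in (a)--(d) is therefore nonlinearly unstable: a perturbation of size $\delta$ can reach any prescribed amplitude in a time $O(\log(1/\delta))$.

For almost every rectangular period cell, the first and fourth results also hold for perturbations with the same periods as $\psi$.

These results add no new instability for the elliptic equation. For an unsteady solution, the wave vectors that realize $G(T)$ may depend on $T$, so we do not claim exponential growth at one fixed transverse wavenumber. The nonlinear growth in (\ref{fourth}) is growth of the maximum, and we make no such claim for the mean square. The constants in (\ref{first}) and the exponent in (\ref{uncond}) are not optimized.

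\section{Stability Analysis}
\label{stab}

We treat $w$ and $\bar w$ in (\ref{lin}) as independent unknowns $a$ and $b$:
\begin{subequations}
\label{ab}
\begin{align}
ia_t+\alpha a_{xx}+\beta a_{yy}+Va+Wb&=0,\\
-ib_t+\alpha b_{xx}+\beta b_{yy}+Vb+\overline Wa&=0 .
\end{align}
\end{subequations}
Every pair can be written as $(a,b)=(w,\bar w)+i(w',\bar w')$, and then $|a|^2+|b|^2=2|w|^2+2|w'|^2$. The norms of $S(t)$ and $S(t)P_R$ are therefore unchanged if $S(t)$ is taken to be the propagator of (\ref{ab}), as it is from now on. If $(a,b)$ solves (\ref{ab}), then $a+\bar b$ solves (\ref{lin}).

Let $\Lambda$ be any countable subgroup of $\R^2$ that contains the wave vectors of $\psi(t)$ for all $t$. One exists because a continuous curve in $\A$ is separable. For $k\in\R^2$, the substitution $(a,b)=\sum_{\ell\in\Lambda}(a_\ell,b_\ell)\e^{i(k+\ell)\cdot\rr}$ gives
\begin{subequations}
\label{fiber}
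\begin{align}
\dot a_\ell&=-iQ(k+\ell)a_\ell+i\sum_m\big(V_{\ell-m}a_m+W_{\ell-m}b_m\big),\\
\dot b_\ell&=iQ(k+\ell)b_\ell-i\sum_m\big(V_{\ell-m}b_m+\overline{W_{m-\ell}}\,a_m\big).
\end{align}
\end{subequations}
The terms containing $Q$ generate isometries. The remaining terms have norm at most $\|V\|_\A+\|W\|_\A$ on both $l^1$ and $l^2$. We write $S_k(t)$ for the propagator of (\ref{fiber}) on $l^2$.

Iterate Duhamel's formula and collect the terms that shift the wave vector by $j$. This gives $2\times2$ matrices $\mu_j(t,k)$, continuous in $k$, such that
\begin{equation}
\widehat{S(t)f}(k)=\sum_{j\in\Lambda}\mu_j(t,k-j)\hat f(k-j),\qquad
(S_k(t)u)_\ell=\sum_{j\in\Lambda}\mu_j(t,k+\ell-j)u_{\ell-j}.
\label{shift}
\end{equation}
Here the Fourier transform is unitary. The sum $\sum_j\sup_k\|\mu_j(t,k)\|$ is finite, because the terms of order $r$ contribute at most $(Ct)^r/r!$ to it.

For a finite set $\Gamma\subset\Lambda$, let $1_\Gamma$ denote restriction to $\Gamma$. We claim that
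\begin{subequations}
\begin{align}
\|S_k(t)\|&\le\|S(t)\|,\label{tra}\\
\|S_k(t)1_\Gamma\|&\le\|S(t)P_R\|\quad\text{if $|k+\ell|>R$ for all $\ell\in\Gamma$},\label{trb}\\
G(t)&=\sup_\Gamma\,\limsup_{|k|\to\infty}\|S_k(t)1_\Gamma\| .\label{trc}
\end{align}
\end{subequations}
The proof is a form of Calder\'on's transference argument~\cite{Cal}. Truncating (\ref{shift}) to a large finite set $J$ changes all of these norms by an arbitrarily small amount, uniformly in $k$, $R$ and $\Gamma$. We may therefore assume that the sums run over $J$.

Given $u$ supported in $\Gamma$, let $\hat f=\sum_\ell u_\ell\,\varphi(\cdot-k-\ell)$, where $\varphi$ has unit $L^2$ norm and is supported in a small disk about the origin. As the disk shrinks, the finitely many translates of $\varphi$ that occur become disjoint. Then $\|f\|=\|u\|$, and $\|S(t)f\|\to\|S_k(t)u\|$ by continuity of the $\mu_j$. This proves (\ref{tra}), (\ref{trb}) and the inequality ``$\ge$'' in (\ref{trc}).

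For the reverse inequality, define an isometry from $L^2$ into $L^2(dk;l^2)$ by
\[
(\mathcal Tf)(k)_\ell=|\Gamma|^{-1/2}1_\Gamma(\ell)\hat f(k+\ell).
\]
By (\ref{shift}), the functions $S_k(t)(\mathcal Tf)(k)$ and $(\mathcal TS(t)f)(k)$ differ in this space by at most
\[
\sum_{j\in J}\sup_k\|\mu_j(t,k)\|\Big(\frac{|\Gamma\triangle(\Gamma+j)|}{|\Gamma|}\Big)^{1/2}\|f\| .
\]
The group generated by $J$ is isomorphic to some $\Z^d$. If $\Gamma$ is a large enough box in that group, the error is below any given $\epsilon\|f\|$. If $f=P_Rf$, then $(\mathcal Tf)(k)$ vanishes for $|k|\le R'=R-\max_\Gamma|\ell|$. Hence $\|S(t)P_R\|\le\sup_{|k|>R'}\|S_k(t)1_\Gamma\|+\epsilon$, and (\ref{trc}) follows.

In Section~\ref{largek} we take the large-$|k|$ limit of (\ref{fiber}), and in Section~\ref{complex} we show that the limiting equations have growing solutions. Section~\ref{largerho} treats traveling waves, Section~\ref{nonlinear} the nonlinear equation, and Section~\ref{periods} perturbations with prescribed periods.

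\section{Large-$|k|$ limit}
\label{largek}

Set $\tilde a_\ell=\e^{itQ(k+\ell)}a_\ell$ and $\tilde b_\ell=\e^{-itQ(k+\ell)}b_\ell$. This preserves norms and turns (\ref{fiber}) into
\begin{subequations}
\label{inter}
\begin{align}
\dot{\tilde a}_\ell&=i\sum_m\big(V_{\ell-m}\e^{it\Delta^-_{\ell m}}\tilde a_m+W_{\ell-m}\e^{it\Delta^+_{\ell m}}\tilde b_m\big),\\
\dot{\tilde b}_\ell&=-i\sum_m\big(V_{\ell-m}\e^{-it\Delta^-_{\ell m}}\tilde b_m+\overline{W_{m-\ell}}\,\e^{-it\Delta^+_{\ell m}}\tilde a_m\big),
\end{align}
\end{subequations}
where $\Delta^\pm_{\ell m}=Q(k+\ell)\pm Q(k+m)$. Every sequence with $|k|\to\infty$ has a subsequence along which each $\Delta^\pm_{\ell m}$ either converges or tends to infinity in modulus. The \emph{limit system} is obtained from (\ref{inter}) by replacing the convergent phases with their limits and deleting the other terms.

For fixed data in $l^1$, the solutions of (\ref{inter}) converge in $C([0,T];l^1)$ to the solution $u$ of the limit system. To see this, let $\mathcal C_k(t)$ and $\mathcal C(t)$ be the two generators. Then $\int_0^t(\mathcal C_k-\mathcal C)u\,ds\to0$ in $l^1$, uniformly in $t\le T$. This holds for each term by the Riemann--Lebesgue lemma or by convergence of its phase, and for the sum by dominated convergence. Since the $\mathcal C_k$ are uniformly bounded, Gronwall's inequality gives the assertion. Averaging in $l^1$ of this kind is standard in geometric optics~\cite{CDS}.

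Suppose first that all the $\Delta^+_{\ell m}$ diverge. The limit system then contains only $V$. Its generator is skew-Hermitian, because $V$ is real and $\Delta^-_{m\ell}=-\Delta^-_{\ell m}$, so it preserves the $l^2$ norm. When $\alpha\beta>0$ this is the only possibility. Since $\Gamma$ is finite, convergence for fixed data implies convergence of the norms in (\ref{trc}). Therefore $G(t)=1$ if $\alpha\beta>0$.

For the rest of the paper $\alpha\beta<0$. We use the components
\[
k_1=\operatorname{sgn}(\alpha)\big(\sqrt{|\alpha|}\,k_x+\sqrt{|\beta|}\,k_y\big),\qquad
k_2=\sqrt{|\alpha|}\,k_x-\sqrt{|\beta|}\,k_y,
\]
so that $Q(k)=k_1k_2$, and the coordinates $x_1,x_2$ for which $k\cdot\rr=k_1x_1+k_2x_2$. For $f\in\A$ and real $s$, let
\[
f^{[s]}(x_1)=\sum_{j:\,j_2=s}f_j\e^{ij_1x_1}
\]
be the coefficient of $\e^{isx_2}$ in $f$.

Suppose now that some $\Delta^+_{\ell m}$ converges. Then $|k_1|$ and $|k_2|$ cannot both tend to infinity. After passing to a subsequence, and exchanging the indices $1$ and $2$ if necessary, $|k_1|\to\infty$ and $k_2$ converges. We have
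\begin{align*}
\Delta^+_{\ell m}&=k_1(2k_2+\ell_2+m_2)+\ell_1(k_2+\ell_2)+m_1(k_2+m_2),\\
\Delta^-_{\ell m}&=k_1(\ell_2-m_2)+\ell_1(k_2+\ell_2)-m_1(k_2+m_2).
\end{align*}
The first formula shows that the sequence has the form
\begin{equation}
k_1=N,\qquad k_2=p_0+h,\qquad |N|\to\infty,\qquad Nh\to E,
\label{seq}
\end{equation}
for some real constants $p_0$ and $E$.

Along any sequence (\ref{seq}), $\Delta^-_{\ell m}$ converges if $\ell_2=m_2$, and $\Delta^+_{\ell m}$ converges if $2p_0+\ell_2+m_2=0$. All other phases diverge. The limit system therefore splits into independent blocks labeled by a real number $p$. Block $p$ consists of the $\tilde a_\ell$ with $p_0+\ell_2=p$ and the $\tilde b_m$ with $p_0+m_2=-p$. Within it,
\[
\Delta^-_{\ell\ell'}\to p(\ell_1-\ell_1'),\qquad
\Delta^-_{mm'}\to-p(m_1-m_1'),\qquad
\Delta^+_{\ell m}\to2E+p(\ell_1-m_1).
\]
Summing over the block, define
\begin{equation}
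A(\xi,t)=\e^{-iEt}\sum_\ell\tilde a_\ell\e^{i\ell_1\xi},\qquad
B(\xi,t)=\e^{iEt}\sum_m\tilde b_m\e^{im_1\xi}.
\label{AB}
\end{equation}
The convolutions become products, and for each real $\xi$ we obtain
\begin{equation}
\frac{d}{dt}\begin{pmatrix}A\\B\end{pmatrix}
=i\begin{pmatrix}v-E&q\\-\bar q&E-v\end{pmatrix}\begin{pmatrix}A\\B\end{pmatrix},\qquad
v=V^{[0]}(\xi+pt,t),\quad q=W^{[2p]}(\xi+pt,t).
\label{ray}
\end{equation}
This is a Zakharov--Shabat system in the time variable, with real $v$, whose spectral parameter is the detuning $E$. Let $\Phi(t;\xi,p,E)$ be its fundamental matrix, equal to the identity at $t=0$. It has determinant one, so $\|\Phi\|\ge1$. Exchanging the indices $1$ and $2$ gives a second family of such systems. We now show that
\begin{equation}
G(t)=\sup_{\xi,p,E\in\R}\|\Phi(t;\xi,p,E)\|,
\label{second}
\end{equation}
where the supremum includes both families.

By Parseval's identity, the squared $l^2$ norm of a block is the mean over $\xi$ of $|A|^2+|B|^2$. The propagator of every limit system is therefore bounded by the right side of (\ref{second}). By (\ref{trc}), so is $G(t)$.

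Conversely, fix $p$, $E$ and a unit vector $u_0\in\mathbb C^2$. Enlarge $\Lambda$ so that it contains the vector with components $(j_1,j_2)=(0,2p)$, and take a sequence (\ref{seq}) with $p_0=p$. In block $p$ we may use the data $(A,B)=g(\xi)u_0$, where $g$ is any trigonometric polynomial with frequencies in $\Lambda_0=\{\ell_1:\ell\in\Lambda,\ \ell_2=0\}$. Then (\ref{trc}) gives
\[
G(t)^2\mean{|g|^2}\ge\mean{|g|^2f},\qquad f(\xi)=|\Phi(t;\xi,p,E)u_0|^2 .
\]
The case $g=1$ of (\ref{AB}) shows that $f$ has an absolutely convergent series with frequencies in $\Lambda_0$. By approximation we may take $g=f^r$ for any positive integer $r$. H\"older's inequality then gives $G(t)^2\ge\mean{f^{2r}}^{1/(2r)}$. Since $f$ is almost periodic, this tends to $\sup f$ as $r\to\infty$.

This proves (\ref{second}) and completes the second result. The formula is an analogue for NLS of the short-wave theory of ideal fluids~\cite{FV,LH,Vis,Shv}, where amplification is likewise computed from ordinary differential equations along rays.

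\section{Complex detuning}
\label{complex}

For an unsteady solution, (\ref{ray}) cannot be solved explicitly. The classical trace formula for the Zakharov--Shabat system~\cite{FT} expresses the integral over $E$ of the logarithmic amplification in terms of $\int|q|^2dt$, which suggests that some detuning must be unstable. To prove this we move $E$ into the upper half-plane. The device, and the Riccati identity used below, come from the spectral theory of one-dimensional operators~\cite{JM,Kot}.

Fix $\xi$ and $p$, and let $(A,B)$ solve (\ref{ray}) with data $(1,0)$. For $\im E\ge0$,
\[
\frac{d}{dt}\big(|A|^2-|B|^2\big)=2\im E\,\big(|A|^2+|B|^2\big)\ge0 .
\]
Hence $A\ne0$, and $z=B/A$ satisfies $|z|<1$. Since $\dot A/A=i(v-E)+iqz$, the function
\[
H(E)=\log|A(T)|-T\im E=\int_0^T\re(iqz)\,dt
\]
is bounded and harmonic in the upper half-plane, and continuous up to the real axis. On that axis $H\le\log G(T)$, by (\ref{second}). By the maximum principle the same bound holds in the half-plane.

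Take $E=i\nu/2$ with $\nu>0$. Then
\begin{equation}
\dot z=-\nu z-2ivz-i\bar q-iqz^2,\qquad z(0)=0,
\label{riccati}
\end{equation}
and so
\[
\tfrac12\frac{d}{dt}|z|^2=-\nu|z|^2+(1-|z|^2)\re(iqz).
\]
Dividing by $1-|z|^2$ and integrating gives
\begin{equation}
\log G(T)\ge H(i\nu/2)=\int_0^T\frac{\nu|z|^2}{1-|z|^2}\,dt-\tfrac12\log\big(1-|z(T)|^2\big)\ge\nu\int_0^T|z|^2dt .
\label{zsmall}
\end{equation}
Thus slow growth forces $z$ to be small on average. This in turn forces $q$ to be weakly small. For any $g\in C^1[0,T]$, solving (\ref{riccati}) for $\bar q$ and integrating by parts yields
\[
\int_0^T\bar qg\,dt=iz(T)g(T)+\int_0^Tz\big[-i\dot g+(i\nu-2v-qz)g\big]dt .
\]
By (\ref{zsmall}) and $|z|<1$, with all norms taken on $[0,T]$,
\begin{equation}
\Big|\int_0^T\bar qg\,dt\Big|\le\|g\|_{L^\infty}+\sqrt{\frac{\log G(T)}{\nu}}
\Big[\sqrt T\,\|\dot g\|_{L^\infty}+\|g\|_{L^\infty}\big(\nu\sqrt T+2\|v\|_{L^2}+\|q\|_{L^2}\big)\Big].
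\label{test}
\end{equation}

Now suppose that $F$ carries $\psi$ on $[0,T]$. We use the terms of $\gamma\psi_F^2$ as test functions. By (\ref{carry}), $\|\psi_F\|_4\ge\frac34\|\psi\|_4$ and $\|\psi-\psi_F\|_4\le\frac13\|\psi_F\|_4$. Hence $\|\psi^2-\psi_F^2\|_2\le\frac79\|\psi_F\|_4^2$, and
\begin{equation}
\re\mean{\overline W\gamma\psi_F^2}\ge\tfrac29\gamma^2\|\psi_F\|_4^4\ge\tfrac29\big(\tfrac34\big)^4I^2\ge\frac{I^2}{15}.
\label{corr}
\end{equation}
Also $\|\psi_F\|_4^4\le M\sup|\psi_F|^2\le nM^2$, so that
\begin{equation}
\|W\|_2=\tfrac12\|V\|_2=|\gamma|\,\|\psi\|_4^2\le2\sqrt n\,I .
\label{VW}
\end{equation}
The coefficients of $\psi$ satisfy $\dot\psi_j=-iQ(j)\psi_j+i\gamma(|\psi|^2\psi)_j$. Moreover $|(|\psi|^2\psi)_j|\le\sqrt M\,\|\psi\|_4^2$, and $|Q(j)|=|Q(2j)|/4\le\omega/4$ for $j\in F$. Therefore
\begin{equation}
|\psi_j|\le\sqrt M,\qquad|\dot\psi_j|\le\sqrt M\,\big(\omega/4+2\sqrt n\,I\big),\qquad j\in F.
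\label{lip}
\end{equation}

For $j,j'\in F$, put $s=j+j'$ and choose
\[
p=s_2/2,\qquad g(t)=\gamma\psi_j(t)\psi_{j'}(t)\e^{is_1(\xi+pt)},\qquad\nu=\omega+14\sqrt n\,I .
\]
Since $s_1p=Q(s)/2$, (\ref{lip}) gives $|g|\le I$ and $|\dot g|\le I(\omega+4\sqrt n\,I)$. We average (\ref{test}) over $\xi$. The mean of $\bar qg$ is $\gamma\psi_j\psi_{j'}\overline{W_s}$. By the Cauchy--Schwarz inequality, Parseval's identity and (\ref{VW}), the mean of $2\|v\|_{L^2}+\|q\|_{L^2}$ is at most $10\sqrt n\,I\sqrt T$. It follows that
\[
\Big|\int_0^T\gamma\psi_j\psi_{j'}\overline{W_{j+j'}}\,dt\Big|\le I\Big(1+2\sqrt{\nu T\log G(T)}\Big).
\]
The sum of the integrands over the $n^2$ pairs $(j,j')$ is $\mean{\overline W\gamma\psi_F^2}$. Comparison with (\ref{corr}) gives
\[
\frac{IT}{15n^2}\le1+2\sqrt{\nu T\log G(T)} .
\]
If $T\ge30n^2/I$, then $\sqrt{\nu T\log G(T)}\ge IT/(60n^2)$. This is (\ref{first}).

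To prove (\ref{uncond}), let $\psi\ne0$ be smooth, global and doubly periodic, and let $K=\sup_{t\le T}\|S(t)\|\ge1$. The constants below depend only on $\psi(0)$, the periods and the coefficients of (\ref{nls}). The derivatives $\psi_x$ and $\psi_y$ are periodic solutions of (\ref{lin}). Hence (\ref{tra}) with $k=0$ gives $\|\nabla\psi(t)\|_2\le CK$ on $[0,T]$. Let $F$ consist of the lattice vectors with $|j|\le R$. By Sobolev's inequality, $\|\psi-\psi_F\|_4\le CKR^{-1/2}$. Thus $F$ carries $\psi$ on $[0,T]$ when $R$ is a large constant times $K^2$, and then $n,\omega\le CK^4$. By (\ref{first}), either $T\le CK^8$ or $\log K\ge cT/K^{20}$. In both cases $T\le CK^{21}$. This completes the first result.

\section{Large-$\rho$ limit}
\label{largerho}

Consider a steady wave $\e^{i\lambda t}\phi(\rr-\mathbf ct)$ whose wave vectors generate a group on which $Q$ vanishes only at the origin. Each of the maps $j\mapsto j_1$ and $j\mapsto j_2$ is then injective on this group. In (\ref{ray}), $v$ is constant, and $q$ is either zero or a single coefficient $\gamma(\phi^2)_j$ times a phase factor whose argument is linear in $t$. The Hermitian part of the matrix on the right of (\ref{ray}) has norm $|q|$, so $\|\Phi(t)\|\le\e^{|q|t}$. A diagonal unitary change of variables makes $q$ constant, and one value of $E$ then removes the diagonal and gives equality. By (\ref{second}),
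\begin{equation}
G(t)=\exp\Big(t\,|\gamma|\max_j|(\phi^2)_j|\Big).
\label{steady}
\end{equation}
This includes two-dimensional wave patterns. It applies to every $y$-independent wave $\e^{i\lambda t+i\kappa x}\phi(x-ct)$ with $\phi$ of period $L$, and there it reads $G(t)=\e^{\sigma_\infty t}$. We now show that in this case the rate is attained by normal modes.

A Galilean transformation changes $\kappa$, $\lambda$ and $c$ without changing $\phi$ or its perturbations in the moving frame, so we take $c=0$. The normal modes are
\[
w=\e^{i\lambda t+i\kappa x}\Big(a(x)\e^{i\rho y+\Omega t}+\overline{b(x)\e^{i\rho y+\Omega t}}\Big),\qquad
(a,b)=\sum_{\ell\in(2\pi/L)\Z}(a_\ell,b_\ell)\e^{i(\theta+\ell)x},
\]
where the Floquet exponent $\theta$ is real and matters only modulo $2\pi/L$. With $U=\gamma\phi^2$ and $d^\pm_\ell=\alpha(\theta+\ell\pm\kappa)^2+\beta\rho^2+\lambda$, they satisfy
\begin{subequations}
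\label{eig}
\begin{align}
\Omega a_\ell&=-id^+_\ell a_\ell+i\sum_m\big(V_{\ell-m}a_m+U_{\ell-m}b_m\big),\\
\Omega b_\ell&=id^-_\ell b_\ell-i\sum_m\big(V_{\ell-m}b_m+\overline{U_{m-\ell}}\,a_m\big).
\end{align}
\end{subequations}
Let $\mathcal L$ be the operator on $l^2$ defined by the right side.

An eigenvector gives a solution of (\ref{fiber}) whose norm grows as $\e^{t\re\Omega}$ and whose wave vectors all have length at least $\rho$. By (\ref{trb}), $\e^{\re\Omega}\le\|S(1)P_{\rho/2}\|$. Therefore $\re\Omega\le\sigma_\infty+o(1)$ as $\rho\to\infty$, uniformly in $\theta$.

For the lower bound, choose $j$ with $|U_j|=\sigma_\infty$ and impose
\begin{equation}
d^+_0+d^-_{-j}=2V_0 .
\label{res}
\end{equation}
Since $\alpha\beta<0$, this has a solution $\theta\sim|\beta/\alpha|^{1/2}\rho$ for every large $\rho$. It can equally be solved for $\rho$ when $\theta$ tends to infinity in a fixed class modulo $2\pi/L$. Put $\omega_0=d_0^+-V_0$. The diagonal entries of $\mathcal L+i\omega_0$ are
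\[
-i\alpha\,\ell\,(\ell+2\theta+2\kappa)\quad\text{for }a_\ell,\qquad
i\alpha(\ell+j)(\ell-j+2\theta-2\kappa)\quad\text{for }b_\ell .
\]
Their moduli exceed a positive constant times $\rho$, with at most four exceptions. These are $a_0$, $b_{-j}$, $a_{\ell_*}$ and $b_{m_*}$, where $\ell_*$ and $m_*$ are lattice points nearest to $-2\theta-2\kappa$ and $j-2\theta+2\kappa$.

The off-diagonal part of $\mathcal L$ is bounded independently of $\rho$. For $|\zeta|\le2\sigma_\infty$ and large $\rho$, we can therefore eliminate all other components by a Neumann series. The couplings between $(a_0,b_{-j})$ and $(a_{\ell_*},b_{m_*})$ are Fourier coefficients with indices of order $\rho$, so they tend to zero. Hence $\Omega=\zeta-i\omega_0$ is an eigenvalue exactly when
\begin{equation}
\det\left[\begin{pmatrix}D_1-\zeta&0\\0&D_2-\zeta\end{pmatrix}+\mathcal R(\zeta)\right]=0,\qquad
D_1=\begin{pmatrix}0&iU_j\\-i\overline{U_j}&0\end{pmatrix}.
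\label{det}
\end{equation}
Here $\mathcal R$ is analytic and tends uniformly to zero, and $D_2$ is the block of $\mathcal L+i\omega_0$ on $(a_{\ell_*},b_{m_*})$.

The matrix $D_1$ is Hermitian, with eigenvalues $\pm\sigma_\infty$. The matrix $D_2$ may be large, but $\|D_2+D_2^*\|\le C$, so the off-diagonal entry of its Schur form is at most $C$. Thus $\|(D_2-\zeta)^{-1}\|\le\epsilon^{-1}+C\epsilon^{-2}$ whenever $\zeta$ is at distance at least $\epsilon$ from both of its eigenvalues. Fix $\epsilon<\sigma_\infty/6$. At least one of the three circles $|\zeta-\sigma_\infty|=\epsilon,3\epsilon,5\epsilon$ keeps this distance. On that circle, the ratio of the determinant in (\ref{det}) to its value with $\mathcal R=0$ tends uniformly to one. By Rouch\'e's theorem, (\ref{det}) has a root within $5\epsilon$ of $\sigma_\infty$ for all large $\rho$. This proves the third result.

Note that $\sigma_\infty\le|\gamma|M$, with equality exactly when some $\phi^2\e^{-ijx}$ has constant argument wherever it is nonzero. Among periodic traveling waves of a given mean intensity, those with trivial phase thus have the largest limiting growth rate.

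\section{Nonlinear growth}
\label{nonlinear}

We construct $\tilde\psi$ by adding many weak waves one at a time, each much shorter than the ones before. A wave of amplitude $\epsilon$ changes the coefficients of the chosen system (\ref{ray}) by only $O(\epsilon^2)$. All of the waves are therefore amplified almost equally, and their crests can be aligned.

Fix $\xi$, $p$ and $E$. By symmetry it is enough to treat the first family of systems (\ref{ray}). If $(A_*,B_*)$ is the first column of $\Phi(T;\xi,p,E)$, then the second is $(\overline{B_*},\overline{A_*})$. Hence $\|\Phi(T)\|=|A_*|+|B_*|$. Choose a real $\vartheta_*$ such that
\[
Z_*=A_*\e^{i\vartheta_*}+\overline{B_*}\,\e^{-i\vartheta_*}\quad\text{satisfies}\quad|Z_*|=\|\Phi(T)\| .
\]
Fix also a sequence (\ref{seq}) with $p_0=p$ and $h\ne0$.

Let $\chi$ be any solution of (\ref{nls}) on $[0,T]$. Denote its potentials by $V_\chi,W_\chi$, and the corresponding solution of (\ref{ray}) with data $(1,0)$ by $(A_\chi,B_\chi)$, regarded as a function of the ray position and of time. Set
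\[
D(\chi)=\sup_{t\le T}\Big(\|V_\chi^{[0]}-V_\psi^{[0]}\|_\A+\|W_\chi^{[2p]}-W_\psi^{[2p]}\|_\A\Big).
\]
If $D(\chi)\le1$, Gronwall's inequality gives, for $t\le T$,
\begin{equation}
\|A_\chi\|_\A+\|B_\chi\|_\A\le C_0,\qquad
\|A_\chi-A_\psi\|_\A+\|B_\chi-B_\psi\|_\A\le C_0D(\chi),
\label{C0}
\end{equation}
with $C_0$ independent of $\chi$.

Let $w$ solve the equation linearized about $\chi$, with $w(0)=\e^{ik\cdot\rr}$. Then $w=a+\bar b$, where $(a,b)$ has data $(\e^{ik\cdot\rr},0)$. In block $p$,
\[
Q(k+\ell)=Np+E+p\ell_1+o(1),\qquad Q(k+m)=-Np+E-pm_1+o(1).
\]
The $l^1$ convergence proved in Section~\ref{largek}, together with (\ref{AB}), therefore gives
\begin{equation}
w=\e^{ipx_2}\Big[A_\chi(x_1-pt,t)\e^{i\vartheta}+\overline{B_\chi(x_1-pt,t)}\,\e^{-i\vartheta}\Big]+o(1),\qquad
\vartheta=N(x_1-pt)+hx_2 .
\label{wkb}
\end{equation}
The error tends to zero in $C([0,T];\A)$ as $|N|\to\infty$ with $\chi$ fixed. In particular, $\|w\|_\A\le C_0+1$ for large $|N|$ if $D(\chi)\le1$.

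The leading term in (\ref{wkb}) has the $x_2$-wavenumbers $p\pm h$. Its contributions to $(\chi w)^{[2p]}$ and $(\bar\chi w)^{[0]}$ therefore involve only $\chi^{[p\pm h]}$. These tend to zero uniformly in $t$, because $h\to0$ through nonzero values and the curve $\chi$ is compact in $\A$. Thus
\begin{equation}
\sup_{t\le T}\Big(\|(\chi w)^{[2p]}\|_\A+\|(\bar\chi w)^{[0]}\|_\A\Big)\to0 .
\label{noback}
\end{equation}

Put $K=\sup_{t\le T}\|\psi\|_\A+\delta(C_0+2)$, and suppose that $\sup_t\|\chi\|_\A\le K$ and $D(\chi)\le1$. Let $\chi'$ be the solution with data $\chi(0)+\epsilon\e^{ik\cdot\rr}$. As long as $\|\chi'-\chi\|_\A\le1$, Duhamel's formula gives $\|\chi'-\chi\|_\A\le\epsilon\exp(3|\gamma|(K+1)^2T)$. So $\chi'$ exists on $[0,T]$ if $\epsilon$ is below a threshold that is independent of $\chi$ and $k$. The difference $\chi'-\chi-\epsilon w$ solves the linearized equation with zero data and a source of size $O(\epsilon^2)$. Hence
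\begin{equation}
\sup_t\|\chi'-\chi-\epsilon w\|_\A\le C_1\epsilon^2 .
\label{taylor}
\end{equation}
It follows that $W_{\chi'}-W_\chi=2\gamma\epsilon\chi w+O(\epsilon^2)$ and $V_{\chi'}-V_\chi=4\gamma\epsilon\re(\bar\chi w)+O(\epsilon^2)$. Suppose that $C_1\epsilon\le1$. By (\ref{noback}), once $|N|$ is large enough,
\begin{equation}
D(\chi')\le D(\chi)+C_2\epsilon^2,\qquad
\sup_t\|\chi'\|_\A\le\sup_t\|\chi\|_\A+\epsilon(C_0+2).
\label{step}
\end{equation}
The required size of $|N|$ depends on $\chi$ and $\epsilon$, but the constants $C_1$ and $C_2$ do not.

Take $\epsilon=\delta/J$ with $J$ a large integer, and apply this step $J$ times, starting from $\chi_0=\psi$. By (\ref{step}), the solutions $\chi_r$, $r\le J$, satisfy
\[
\sup_t\|\chi_r\|_\A\le\sup_t\|\psi\|_\A+r\epsilon(C_0+2)\le K,\qquad D(\chi_r)\le rC_2\epsilon^2\le C_2\delta\epsilon\le1 .
\]
Every step is therefore allowed.

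We choose observation points at the same time. Let $\xi_0=\xi$. At the step from $\chi_r$ to $\chi_{r+1}$, choose $\xi_{r+1}$ within $2\pi/|N|$ of $\xi_r$ so that $N\xi_{r+1}\equiv\vartheta_*\pmod{2\pi}$. Let $f_r(s)$ be the value of $\chi_r-\psi$ at $x_1=s+pT$, $x_2=0$, $t=T$. Since $f_r$ is continuous, we can take $|N|$ so large that $|\xi_{r+1}-\xi_r|\le\epsilon^2$, that $|f_r(\xi_{r+1})-f_r(\xi_r)|\le\epsilon^2$, and that the error in (\ref{wkb}) is at most $\epsilon$. Then $|\xi_r-\xi|\le\delta\epsilon$ for all $r$. By (\ref{C0}), (\ref{wkb}) and (\ref{taylor}),
\[
|f_{r+1}(\xi_{r+1})-f_r(\xi_r)-\epsilon Z_*|\le\epsilon\big[(2+C_1+C_0C_2\delta)\epsilon+\varpi(\delta\epsilon)\big],
\]
where $\varpi$ is the sum of the moduli of continuity of $A_\psi(\cdot,T)$ and $B_\psi(\cdot,T)$. Summing over $r$ shows that $f_J(\xi_J)\to\delta Z_*$ as $J\to\infty$.

The initial perturbation $\chi_J(0)-\psi(0)$ is a sum of $J$ exponentials of amplitude $\delta/J$. By (\ref{second}), $|Z_*|$ can be taken arbitrarily close to $G(T)$. Thus $\tilde\psi=\chi_J$ satisfies (\ref{fourth}), and the fourth result is proved.

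\section{Prescribed periods}
\label{periods}

Let $\psi$ have periods $L_x$ and $L_y$, and let $\Lambda=(2\pi/L_x)\Z\times(2\pi/L_y)\Z$. Perturbations with these periods evolve by $S_0(t)$, and for $k\in\Lambda$ the operator $S_k(t)$ is $S_0(t)$ with its indices relabeled. Some period cells must be excluded. For example, let $\alpha=-\beta=1$ and $L_x=L_y=2\pi$. A spatially uniform wave has $\Omega^2=Q(k)(2\gamma M-Q(k))$ with $Q(k)\in\Z$, so no such mode grows exponentially if $0<2\gamma M<1$.

Set $\tau=|\beta/\alpha|^{1/2}L_x/L_y$. Almost every $\tau>0$ has the following property: for each class of $\Z^2$ modulo $2$, every real number is a limit of values $m^2-\tau^2n^2$ with $(m,n)$ in that class and $m,n\to+\infty$. We include the standard density argument.

Fix a class, a bounded open interval $Y$ with rational endpoints, and an integer $n_0$. Let $X$ be the set of $\tau$ for which no pair in the class, with $m>0$ and $n\ge n_0$, gives a value in $Y$. Let $\tau$ be irrational, and take two consecutive convergents of its continued fraction, with denominators $n'<n''$. They form a basis of $\Z^2$, so some combination $(m,n)$ of them with coefficients in $\{1,2\}$ lies in the class. It satisfies $n''\le n\le4n''$ and $|n\tau-m|\le4/n''\le16/n$. For large $n$, the numbers $\tau'>0$ with $m^2-\tau'^2n^2\in Y$ then fill an interval of length at least $c/n^2$ that lies within $C/n^2$ of $\tau$. Here $c$ and $C$ depend only on $\tau$ and $Y$. So $\tau$ is not a density point of $X$, and $X$ has measure zero. A countable union of such sets proves the property.

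Let $\tau$ be irrational and have this property. Only the values $p=j_2/2$ with $j\in\Lambda$ are needed in (\ref{second}), since otherwise $q=0$ and $\|\Phi\|=1$. As $k$ runs over $\Lambda$, the vector $s=k-j/2$ runs over the points $(\pi m/L_x,\pi n/L_y)$ with $(m,n)$ in one class modulo $2$, and
\[
s_1s_2=Q(s)=\alpha(\pi/L_x)^2(m^2-\tau^2n^2).
\]
For each $E$ we can therefore arrange that $|s_1|\to\infty$, $s_2\ne0$ and $s_1s_2\to E$. This is a sequence (\ref{seq}) in $\Lambda$, with $p_0=p$ and $h=s_2\ne0$. Changing the sign of $n$ gives the sequences for the second family.

Since $\tau$ is irrational, block $p$ contains only $\tilde a_0$ and $\tilde b_{-j}$. By (\ref{AB}), its propagator has norm $\|\Phi(t;\xi,p,E)\|$. Hence arbitrarily short perturbations with periods $L_x$ and $L_y$ are amplified by factors arbitrarily close to $G(t)$. In particular $\|S_0(t)\|\ge G(t)$, so the bounds (\ref{first}) and (\ref{uncond}) apply to $S_0$ with the same proofs. Using these sequences in Section~\ref{nonlinear} gives a $\tilde\psi$ with the periods of $\psi$. The first and fourth results thus hold on almost every rectangular period cell, and the exceptional set of cells does not depend on the solution.

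\end{document}
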